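\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[vmargin=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\forallst{\forall^{\mathrm{st}}}
\newcommand\existst{\exists^{\mathrm{st}}}
\newcommand\st{\mathrm{st}}
\newcommand\hyper{\mathrm{hyper}}
\newcommand\Th{\mathrm{Th}}
\newcommand\EHA{\mathrm{E\mbox{-}HA}}
\newcommand\EPA{\mathrm{E\mbox{-}PA}}
\newcommand\ax[1]{\mathsf{#1}}
\newcommand\cS{\mathcal{S}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\cF{\mathcal{F}}
\newcommand\sB{\mathrm{B}}
\newcommand\sH{\mathrm{H}}
\newcommand\sF{\mathrm{F}}

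\begin{document}
\title{Nonstandard functional interpretations \\ and filter models without choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-20pt}
\begin{abstract}
\noindent
Hadzihasanovic and van den Berg proved that the characteristic principles of the nonstandard Dialectica interpretation hold in Moerdijk's topos of sheaves on filters, provided that the metatheory has the axiom of choice. We remove the proviso and add a converse. Using neither choice nor excluded middle, we construct a topos of sheaves on filters \emph{with standard parameters}, in which a formula is valid exactly when it follows from the characteristic principles, and exactly when its translation has a realiser. The construction also covers the uniform Diller-Nahm interpretation. A change of model is unavoidable: the validity of the principles in Moerdijk's topos is equivalent to the full axiom of choice. For that topos we replace herbrandised choice by a \emph{fullness} principle, and obtain in ZF a complete axiomatisation of its first order theory.

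We also show that sequence overspill and sequence underspill are each independent of the other characteristic principles. Finally, we answer two questions of van den Berg, Briseid and Safarik: full saturation does not follow from the characteristic principles, and adding it destroys conservativity.
\end{abstract}
\vspace{-10pt}
\tableofcontents

\section{Introduction}
There are two rather different explanations of why nonstandard reasoning is constructively harmless.

The first is semantic. Moerdijk \cite{Moe} obtained a model of nonstandard arithmetic with full transfer in a topos $\cN$ of sheaves on filters, and Palmgren developed analysis in it \cite{Pal}. Syntactic versions of the construction gave the conservation theorems of Moerdijk and Palmgren \cite{MP} and of Avigad and Helzner \cite{AH}, and Butz extended it to arbitrary intuitionistic theories \cite{Butz}. The second explanation is proof-theoretic. The \emph{nonstandard Dialectica} interpretation of van den Berg, Briseid and Safarik \cite{BBS} removes nonstandard principles from a proof and extracts finite lists of candidate witnesses.

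Hadzihasanovic and van den Berg \cite{HB} brought the two together. They characterised the interpretation by five principles and showed that four of them hold in $\cN$ outright. The fifth, herbrandised choice, holds if the axiom of choice is assumed in the metatheory. They proved the analogous theorem for a second interpretation, \emph{uniform Diller-Nahm}, and a second topos $\cU$. There is also a realisability topos modelled on nonstandard Dialectica \cite{vdB}; it is built on Kleene application, and its exact relation to the interpretation is left as a conjecture there.

For a constructive model, the axiom of choice is an awkward assumption. One would like a sheaf model that needs no assumption and that validates \emph{exactly} what the interpretation validates. Our main result, Theorem \ref{thm:main}, provides one for each of the two interpretations, over any internal theory. After fixing the systems in Section \ref{sec:systems}, we prove it in Section \ref{sec:topos}. The idea is to let a filter depend on parameters that are regarded as standard. A standard universal quantifier then introduces a new parameter, instead of ranging over individual elements, and choice becomes $\lambda$-abstraction.

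Could one have kept $\cN$? It is observed in \cite{HB} that a herbrandised axiom of choice in the metatheory would suffice, and is necessary. In Section \ref{sec:N} we show that this is no weakening: every model with the transfer properties of $\cN$ that validates herbrandised choice forces excluded middle and full choice upon the metatheory. There is nevertheless a choice-free form of the theorem of \cite{HB} for $\cN$ itself. In ZF, replacing choice functions by total relations gives a \emph{complete} axiomatisation of the first order theory of $\cN$, and an algorithm that reduces every sentence to an internal one (Theorem \ref{thm:N}).

Section \ref{sec:applications} treats two open problems. In \cite[Section 5]{HB} it is asked how independent sequence overspill and sequence underspill are, and whether some model has the first without the second. We separate them in both directions, keeping transfer and all the other principles. In \cite[Section 6]{BBS2} it is asked whether full saturation is provable from the characteristic principles, and whether it is conservative over $\EHA^\omega$. Both answers are negative, and we determine its internal consequences exactly. Section \ref{sec:conclusions} lists what remains open.

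\emph{Note.} The metatheory is intuitionistic set theory IZF, except where ZF or ZFC is indicated.

\section{Two interpretations and their normal forms} \label{sec:systems}
\subsection{The system $\sH(T)$}
We use the language of $\EHA^{\omega*}$, extensional Heyting arithmetic in all finite types with types $\sigma^*$ of finite sequences; see \cite{BBS,HB}. We include product types, so that a tuple of variables can be handled as one variable; for the original language this is a definitional extension. Further base types, constants and relation symbols are allowed, as long as every type has a closed term. Throughout, $T$ is a theory in such a language that contains $\EHA^{\omega*}$, with induction for all formulae of the language.

One example is $\EHA^{\omega*}$ itself. Another is the set $\Th(\cS)$ of sentences true in a \emph{full structure} $\cS$. Such a structure interprets $0$ as $\mathbb N$, the other base types as inhabited sets, and the type formers by all functions, pairs and finite sequences. Unless we say otherwise, its language has a constant for each element, and a relation symbol for each subset, of each type.

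Now add predicates $\st_\sigma$, with the relativised quantifiers $\forallst$ and $\existst$, and put $\hyper(s) := \forallst x\,(x \in s)$. In $T$, a disjunction $\varphi \lor \psi$ is equivalent to
\begin{equation*}
 \exists n:0\,\big((n = 0 \to \varphi) \land (\neg\, n = 0 \to \psi)\big)\;,
\end{equation*}
so we lose nothing by the following convention.
\begin{itemize}
\item[] \textbf{Notation.} A formula is \emph{internal} if it contains neither $\st$ nor $\lor$. The letters $\varphi,\psi,\chi,\theta$ stand for internal formulae and $\Phi,\Psi$ for arbitrary ones. A formula is \emph{universal} if it has the form $\forallst y\,\varphi$, and \emph{normal} if it has the form $\existst x\,\forallst y\,\varphi$; vacuous quantifiers may be omitted. The letter $\Pi$ stands for universal formulae.
\end{itemize}

We treat both interpretations at once by making the notion of \emph{bound} a parameter, in the spirit of \cite{DO}.
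\begin{itemize}
\item[$\triangleright$] In the \emph{herbrandised case}, a bound for $y:\sigma$ has type $\sigma^*$, and $y \lhd t$ means $y \in t$.
\item[$\triangleright$] In the \emph{uniform case}, a bound for $y:\sigma$ has type $\sigma$, and $y \lhd t$ means $y = t$.
\end{itemize}
In both cases, $y$ is bounded by a term in $y$, namely $\langle y\rangle$ or $y$. If the values of $r(y)$ are sequences or bounds, $\bigcup_{y \lhd t} r(y)$ denotes their concatenation over $y \in t$ in the herbrandised case, and $r(t)$ in the uniform case. For $y \lhd t$, it contains, or bounds, everything that $r(y)$ does.

\begin{dfn}
The system $\sB(T)$ consists of intuitionistic logic with equality for all formulae, the internal theorems of $T$, and the axioms
\begin{align*}
 \ax{S1}:&\quad \st(c) \text{ for all constants } c\;, \qquad \st(f) \land \st(x) \to \st(fx)\;,\\
 \ax{S2}:&\quad \st(t) \land y \lhd t \to \st(y)\;,\\
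 \ax{S3}:&\quad \forallst x\,\varphi \to \forallst s\,\forall x \in s\,\varphi\;,\\
 \ax{S4}:&\quad \forallst n:0\,(n = 0 \lor \neg\, n = 0)\;.
\end{align*}
The system $\sH(T)$ adds external induction
\begin{equation*}
 \ax{IA}^\st:\quad \Phi(0) \land \forallst n\,(\Phi(n) \to \Phi(n+1)) \to \forallst n\,\Phi(n)
\end{equation*}
and the five \emph{characteristic principles}
\begin{align*}
 \ax{OS}^*:&\quad \forallst s\,\varphi(s) \to \exists s\,(\hyper(s) \land \varphi(s))\;,\\
 \ax{US}^*:&\quad \forall s\,(\hyper(s) \to \varphi(s)) \to \existst s\,\varphi(s)\;,\\
 \ax{NCR}:&\quad \forall z\,\existst y\,\Phi \to \existst t\,\forall z\,\exists y \lhd t\,\Phi\;,\\
 \ax{HIP}:&\quad (\Pi \to \existst y\,\Phi) \to \existst t\,(\Pi \to \exists y \lhd t\,\Phi)\;,\\
 \ax{HAC}:&\quad \forallst z\,\existst y\,\Phi \to \existst f\,\forallst z\,\exists y \lhd fz\,\Phi\;.
\end{align*}
All schemata may have parameters.
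\end{dfn}

The axioms $\ax{S2}$--$\ax{S4}$ are easy consequences of external induction. We list them because we shall need them before external induction is available.

In the herbrandised case, $\ax{S2}$ makes $\min(n,1)$ standard for every $n$, so $\ax{S4}$ extends to all numbers. Disjunction then agrees with its coded form, and $\sH(\EHA^{\omega*})$ is the characteristic system of nonstandard Dialectica. In the uniform case the last three principles are those called $\ax{NU}$, $\ax{IP}^\st_{\forall\lor}$ and $\ax{AC}^\st$ in \cite{HB}, and we get the characteristic system of uniform Diller-Nahm. (The axiom that every sequence is empty or has a first entry must then be read in its $\lor$-free form, as the soundness proof in \cite{HB} presupposes.)

For a formula $\Phi(z)$ of the original language, write $\existst x\,\forallst y\,\varphi_D(x,y,z)$ for its nonstandard Dialectica translation in the herbrandised case, and for its uniform Diller-Nahm translation in the uniform case. We need only the following about these translations; see \cite[Section 5]{BBS} and \cite[Sections 2.2 and 4.2]{HB}.

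\begin{prop} \label{prop:char}
$\sH(T) \vdash \Phi(z) \leftrightarrow \existst x\,\forallst y\,\varphi_D(x,y,z)$. In the herbrandised case, $x$ is a tuple of sequences, and $T$ proves that $\varphi_D$ is upwards closed in $x$ with respect to inclusion.
\end{prop}

\subsection{Normal forms}
The next lemma rearranges the proof of Proposition \ref{prop:char} so as to avoid external induction and to isolate the use of $\ax{HAC}$.

\begin{lem} \label{lem:nf}
\begin{enumerate}[label=(\alph*)]
\item Up to equivalence in $\sB(T) + \ax{OS}^*$, the universal formulae are closed under $\land$, $\forall$, $\forallst$, $\exists$, and implication from an internal premise.
\item Consider an extension of $\sB(T) + \ax{OS}^* + \ax{US}^* + \ax{NCR} + \ax{HIP}$ in which $\forallst z\,\Phi$ is equivalent to a normal formula whenever $\Phi$ is normal. Then every formula is equivalent in it to a normal formula.
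\item The hypothesis of (b) holds in the presence of $\ax{HAC}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), only $\exists$ needs comment. We have idealisation,
\begin{equation} \label{eq:ideal}
 \exists z\,\forallst y\,\varphi \;\leftrightarrow\; \forallst s\,\exists z\,\forall y \in s\,\varphi\;,
\end{equation}
by $\ax{S3}$ from left to right and by $\ax{OS}^*$ from right to left. In particular, $\exists x \lhd t\,\Pi$ is equivalent to a universal formula.

For (b), we use induction on formulae. The formula $\st(a)$ is equivalent to $\existst x\,(x = a)$. Closure of the normal formulae under $\land$, $\exists$ and $\existst$ follows from (a), and closure under $\forallst$ is assumed. By $\ax{NCR}$ and $\ax{S2}$,
\begin{equation*}
 \forall z\,\existst x\,\Pi \;\leftrightarrow\; \existst t\,\forall z\,\exists x \lhd t\,\Pi\;,
\end{equation*}
which gives closure under $\forall$. By $\ax{HIP}$ and $\ax{S2}$, an implication $\existst x\,\forallst i\,\varphi \to \existst y\,\Pi$ is equivalent to
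\begin{equation*}
 \forallst x\,\existst t\,(\forallst i\,\varphi \to \exists y \lhd t\,\Pi)\;.
\end{equation*}
Write $\exists y \lhd t\,\Pi$ as $\forallst v\,\psi$, using (a). If $\forallst i\,\varphi \to \psi$, then $\forall i \in s\,\varphi \to \psi$ for every $s$ with $\hyper(s)$, and hence for some standard $s$, by $\ax{US}^*$. The converse holds by $\ax{S3}$. So the implication is equivalent to
\begin{equation*}
 \forallst x\,\existst t\,\forallst v\,\existst s\,(\forall i \in s\,\varphi \to \psi)\;,
\end{equation*}
and closure under $\forallst$ and $\existst$ applies. Finally, by $\ax{S4}$, the formula $\Phi \lor \Psi$ is equivalent to $\existst n\,((n = 0 \to \Phi) \land (\neg\,n = 0 \to \Psi))$.

For (c), $\ax{HAC}$ and $\ax{S2}$ make $\forallst z\,\existst x\,\Pi$ equivalent to $\existst f\,\forallst z\,\exists x \lhd fz\,\Pi$, which is normal by (a).
\end{proof}

\section{The filter topos $\cP(T)$} \label{sec:topos}
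We assume familiarity with sheaves on a site and their forcing semantics \cite[Chapters III and VI]{MM}. Presenting filters by formulae goes back to \cite{MP,AH}. We add a layer of standard parameters and require explicit moduli of continuity. This echoes the description of Dialectica as a completion first under universal and then under existential quantifiers \cite{Hof}.

\subsection{Filters with standard parameters}
\begin{dfn}
A \emph{condition} $p$ consists of a tuple $\gamma$ of \emph{standard variables}, a tuple $x$ of \emph{internal variables}, and a universal formula $\Pi_p = \forallst i\,\varphi(\gamma,x,i)$. A \emph{term of $p$} is a term in $\gamma,x$, and a \emph{standard term of $p$} is a term in $\gamma$ alone. For a sequence $u$ of indices, put
\begin{equation*}
 p_u := \forall i \in u\;\varphi(\gamma,x,i)\;.
\end{equation*}
We say that $p$ \emph{supports} the formula $\forallst j\,\chi(\gamma,x,j)$, and write $p \vDash \forallst j\,\chi$, if there is a term $m(\gamma,j)$, not containing $x$, such that
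\begin{equation*}
 T \vdash p_{m(\gamma,j)} \to \chi(\gamma,x,j)\;.
\end{equation*}
Such a term is a \emph{modulus}. For an internal formula, the variable $j$ is absent.
\end{dfn}

For each value of $\gamma$, the sets $\{x \mid p_u\}$ form a filter base. When $T = \Th(\cS)$, a condition is thus a family of filter bases in the ordinary sense.

Moduli can be concatenated. So the internal formulae supported by $p$ are closed under deduction in $T$, and
\begin{equation} \label{eq:lists}
 p \vDash \forallst j\,\chi \quad\text{implies}\quad p \vDash \forallst v\,\forall j \in v\,\chi\;.
\end{equation}

\begin{dfn}
A \emph{morphism} $f: q \to p$ is a substitution of standard terms $g$ of $q$ for $\gamma$, and of terms $a$ of $q$ for $x$, such that $q \vDash \Pi_p[f]$. We identify $(g,a)$ with $(g',a')$ if $T \vdash g = g'$ and $q \vDash a = a'$.
\end{dfn}

Support is stable under morphisms. Indeed, let $\delta$ be the standard variables of $q$. If $m$ is a modulus for $p \vDash \Pi$ and $n$ is one for $q \vDash \Pi_p[f]$, then the concatenation of the $n(\delta,i)$ over $i \in m(g,j)$ is a modulus for $q \vDash \Pi[f]$. Hence morphisms compose, and we have a small category. We usually suppress the substitution $[f]$. The condition with no variables and a trivially true formula is denoted by $1$.

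There are three ways of extending a condition, each with an evident projection to $p$.
\begin{itemize}
\item[$\triangleright$] $p\langle y\rangle$ has a new internal variable $y$. A morphism $q \to p\langle y\rangle$ is a morphism $q \to p$ together with a term of $q$.
\item[$\triangleright$] $p[y]$ has a new standard variable $y$. A morphism $q \to p[y]$ is a morphism $q \to p$ together with a standard term of $q$.
\item[$\triangleright$] For $\Pi = \forallst j\,\chi$, the condition $p \land \Pi$ has the formula $\forallst (i,j)\,(\varphi \land \chi)$. A morphism $q \to p \land \Pi$ is a morphism $q \to p$ such that $q \vDash \Pi$.
\end{itemize}
A sequence of pairs can be split into two sequences. Conversely, two sequences can be merged into a sequence of pairs by padding with closed terms. Therefore $p \land \forallst j\,\chi$ supports $\forallst k\,\theta$ if and only if there are terms $m(\gamma,k)$ and $n(\gamma,k)$ with
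\begin{equation} \label{eq:meet}
 T \vdash p_{m(\gamma,k)} \land \forall j \in n(\gamma,k)\,\chi \to \theta\;.
\end{equation}
In particular, for internal formulae, $p \land \chi \vDash \theta$ if and only if $p \vDash \chi \to \theta$.

\begin{dfn}
The \emph{basic covers} of $p$ are the following families of projections.
\begin{enumerate}[label=(C\arabic*)]
\item The empty family, if $p \vDash \bot$.
\item $\{\,p \land t = 0,\ p \land \neg\,t = 0\,\}$, for a standard term $t:0$.
\item $\{\,p[\delta] \land a = \delta\,\}$, if $p \vDash a \lhd t$ for a term $a$ and a standard term $t$.
\item $\{\,p\langle y\rangle \land \forallst j\,\chi\,\}$, if $p \vDash \forallst v\,\exists y\,\forall j \in v\,\chi$.
\end{enumerate}
Substituting along a morphism $q \to p$ turns a basic cover of $p$ into a basic cover of $q$ lying over it. We write $\cP(T)$ for the topos of sheaves for the Grothendieck topology that they generate.
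\end{dfn}

We recall how the topology is generated; see \cite[C2.1]{Joh}. A sieve on $p$ is \emph{closed} if it contains $f: q \to p$ whenever it contains the composites of $f$ with all members of some basic cover of $q$. A sieve \emph{covers} $p$ if every closed sieve containing it contains the identity.

\begin{lem} \label{lem:local}
Let $\Pi$ be a universal formula in the variables of $p$. The sieve of all $q \to p$ with $q \vDash \Pi$ is closed.
\end{lem}
\begin{proof}
Let $\Pi = \forallst k\,\theta$. It is enough to show that $p \vDash \Pi$ when all members of a basic cover of $p$ support $\Pi$. For (C1), use the modulus of $\bot$. For (C2), concatenate the two moduli and use the decidability of $t = 0$ in $T$.

For (C3), we have terms $u$ and $m$ with
\begin{equation*}
 T \vdash p_{u(\gamma)} \to a \lhd t\;, \qquad T \vdash p_{m(\gamma,\delta,k)} \land a = \delta \to \theta\;.
\end{equation*}
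Let $m' := u(\gamma) \cdot \bigcup_{\delta \lhd t} m(\gamma,\delta,k)$, which is a term in $\gamma$ and $k$. Reasoning in $T$, from $p_{m'}$ we get $a \lhd t$, then $p_{m(\gamma,a,k)}$, and then $\theta$ by taking $\delta := a$.

For (C4), we have terms $m$, $n$ as in (\ref{eq:meet}), and a term $r$ with
\begin{equation*}
 T \vdash p_{r(\gamma,v)} \to \exists y\,\forall j \in v\,\chi\;.
\end{equation*}
The variable $y$ occurs in none of $m$, $n$, $\theta$. Hence $m(\gamma,k) \cdot r(\gamma,n(\gamma,k))$ is a modulus for $\Pi$.
\end{proof}

\subsection{Forcing}
Let $M_\sigma(p)$ be the set of terms of $p$ of type $\sigma$, where $a$ and $b$ are identified if $p \vDash a = b$. We interpret $\sigma$ by the sheaf associated to the presheaf $M_\sigma$, with constants and application acting on terms. A relation symbol $R$ is interpreted by the terms $a$ with $p \vDash R(a)$. The predicate $\st_\sigma$ is interpreted by the subsheaf generated by the standard terms.

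Every section of an associated sheaf is locally given by a term. So the forcing relation $p \Vdash \Phi$, for $\Phi$ in the variables of $p$, obeys the usual clauses with quantifiers ranging over terms. By Lemma \ref{lem:local}, an atomic internal formula (including $\bot$) is forced if and only if it is supported. Also, $p \Vdash \st(a)$ means that $p$ is covered by conditions on which $a$ equals a standard term. A formula is \emph{valid} if all its instances are forced by all conditions.

\begin{lem} \label{lem:forcing}
For every condition $p$:
\begin{enumerate}[label=(\alph*)]
\item $p \Vdash \forall y\,\Phi$ if and only if $p\langle y\rangle \Vdash \Phi$;
\item $p \Vdash \forallst y\,\Phi$ if and only if $p[y] \Vdash \Phi$;
\item for internal $\varphi$, $p \Vdash \varphi$ if and only if $p \vDash \varphi$;
\item $p \Vdash \Pi$ if and only if $p \vDash \Pi$; and $p \Vdash \Pi \to \Phi$ if and only if $p \land \Pi \Vdash \Phi$;
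\item $p \Vdash \existst y\,\Phi$ if and only if $p \Vdash \exists y \lhd t\,\Phi$ for some standard term $t$ of $p$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (a) follows from the description of the morphisms into $p\langle y\rangle$. Item (b) follows in the same way, because a term forced to be standard is locally equal to a standard term.

We prove (c) by induction on $\varphi$. Conjunction is immediate. For $\forall$, use (a): a modulus never contains internal variables, so $p\langle y\rangle \vDash \varphi$ if and only if $p \vDash \forall y\,\varphi$. For $\varphi \to \psi$, the induction hypothesis says that the morphisms $q \to p$ forcing $\varphi$ are those that factor through $p \land \varphi$. So $p \Vdash \varphi \to \psi$ if and only if $p \land \varphi \vDash \psi$, that is, $p \vDash \varphi \to \psi$. If $p \Vdash \exists y\,\varphi$, then $p$ is covered by conditions supporting $\exists y\,\varphi$, and Lemma \ref{lem:local} applies. Conversely, if $p \vDash \exists y\,\varphi$, then $p\langle y\rangle \land \varphi$ covers $p$ by (C4) and supports $\varphi$.

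The first half of (d) follows from (b) and (c), as $p[j] \vDash \chi$ is by definition the same as $p \vDash \forallst j\,\chi$. The second half follows from the description of the morphisms into $p \land \Pi$.

For (e), note that if $q \Vdash a \lhd t$ with $t$ a standard term, then $q \Vdash \st(a)$ by (C3). This gives the direction from right to left. For the other, consider the sieve of all $q \to p$ such that $q \Vdash \exists y \lhd t\,\Phi$ for some standard term $t$ of $q$. It contains every $q$ that forces $\Phi(b)$ for a standard term $b$, so it covers $p$. We show that it is closed. Suppose it contains the members of a basic cover of $q$. It suffices to find one standard term $t$ of $q$ such that all these members force $\exists y \lhd t\,\Phi$.
\begin{itemize}
\item[$\triangleright$] For (C1), any closed term will do.
\item[$\triangleright$] For (C2), with test $t_0 = 0$ and bounds $t_1$, $t_2$ on the two members, let $t$ be $t_1$ if $t_0 = 0$ and $t_2$ otherwise.
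\item[$\triangleright$] For (C3), let $q \vDash a \lhd r$, and let $t_1(\delta)$ be the bound on $q[\delta] \land a = \delta$. That condition supports $\delta \lhd r$, so we can take $t := \bigcup_{\delta \lhd r} t_1(\delta)$.
\item[$\triangleright$] For (C4), the member has the same standard variables as $q$, and we keep its bound. \qedhere
\end{itemize}
\end{proof}

\subsection{Characteristic principles and completeness}
\begin{prop} \label{prop:principles}
The system $\sB(T)$ and the five characteristic principles are valid in $\cP(T)$.
\end{prop}
\begin{proof}
We use Lemma \ref{lem:forcing} throughout. The internal theorems of $T$ are supported by every condition. Axiom $\ax{S1}$ holds because standard terms are closed under application. Axioms $\ax{S2}$, $\ax{S3}$ and $\ax{S4}$ follow from (C3), (\ref{eq:lists}) and (C2), respectively. For each principle, assume that $p$ forces its premise.

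For $\ax{OS}^*$, we have $p \vDash \forallst s\,\varphi(s)$. Put $\chi := j \in s \land \varphi(s)$. Taking $s := v$ shows that $p \vDash \forallst v\,\exists s\,\forall j \in v\,\chi$. So $p\langle s\rangle \land \forallst j\,\chi$ covers $p$ by (C4), and it forces $\hyper(s) \land \varphi(s)$.

For $\ax{US}^*$, we have $p\langle s\rangle \land \hyper(s) \vDash \varphi(s)$. By (\ref{eq:meet}) there are standard terms $m$, $n$ of $p$ with
\begin{equation*}
 T \vdash p_m \land \forall j \in n\,(j \in s) \to \varphi(s)\;.
\end{equation*}
Taking $s := n$ gives $p \vDash \varphi(n)$, and $n$ is standard.

For $\ax{NCR}$, we have $p\langle z\rangle \Vdash \exists y \lhd t\,\Phi$ for a standard term $t$ of $p\langle z\rangle$. This is a standard term of $p$, and $p \Vdash \forall z\,\exists y \lhd t\,\Phi$. The proof of $\ax{HIP}$ is the same, with $p \land \Pi$ in place of $p\langle z\rangle$.

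For $\ax{HAC}$, we have $p[z] \Vdash \exists y \lhd t(\gamma,z)\,\Phi$. Then $f := \lambda z.\,t(\gamma,z)$ is a standard term of $p$, and $p \Vdash \forallst z\,\exists y \lhd fz\,\Phi$.
\end{proof}

\begin{cor} \label{cor:real}
For every formula $\Phi$ there is a universal formula $\Pi(w)$ such that $\sH(T) \vdash \Phi \leftrightarrow \existst w\,\Pi(w)$ and, for all conditions $p$ and all instances of the free variables,
\begin{equation*}
 p \Vdash \Phi \quad\text{if and only if}\quad p \vDash \Pi(t) \text{ for some standard term $t$ of $p$}\;.
\end{equation*}
\end{cor}
\begin{proof}
By Lemma \ref{lem:nf}, $\Phi$ is equivalent to some $\existst x\,\Pi_0$, and $\exists x \lhd w\,\Pi_0$ is equivalent to some universal $\Pi(w)$. These equivalences use only the axioms of Proposition \ref{prop:principles}, so they are valid. Now apply Lemma \ref{lem:forcing}(d) and (e).
\end{proof}

External induction cannot be reduced to induction in the metatheory, since a standard variable need not be a numeral. We use the recursor, as one does for a functional interpretation.

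\begin{prop} \label{prop:ind}
The schema $\ax{IA}^\st$ is valid in $\cP(T)$.
\end{prop}
\begin{proof}
Suppose that $p$ forces $\Phi(0)$ and $\forallst n\,(\Phi(n) \to \Phi(n+1))$. Let $\Pi(w,n) = \forallst y\,\psi(w,n,y)$ be associated to $\Phi(n)$ by Corollary \ref{cor:real}. We leave the dependence of terms on $\gamma$ implicit. From $p \Vdash \Phi(0)$ we get terms $t_0$ and $m_0$ with
\begin{equation*}
 T \vdash p_{m_0(y)} \to \psi(t_0,0,y)\;.
\end{equation*}
The condition $p[n][w] \land \Pi(w,n)$ forces $\Phi(n)$, and therefore $\Phi(n+1)$. By the corollary and (\ref{eq:meet}), there are terms $t_1$, $m_1$, $r$, free of internal variables, with
\begin{equation*}
 T \vdash p_{m_1(n,w,y)} \land \forall y' \in r(n,w,y)\,\psi(w,n,y') \to \psi(t_1(n,w),n+1,y)\;.
\end{equation*}
Define standard terms $W$ and $M$ by primitive recursion:
\begin{align*}
 W0 &= t_0\;, & W(n+1) &= t_1(n,Wn)\;,\\
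 M0 &= \lambda y.\,m_0(y)\;, & M(n+1) &= \lambda y.\,m_1(n,Wn,y) \cdot N(n,y)\;,
\end{align*}
where $N(n,y)$ is the concatenation of the sequences $Mny'$ over $y' \in r(n,Wn,y)$. By induction on $n$, the theory $T$ proves $\forall y\,(p_{Mny} \to \psi(Wn,n,y))$. Thus $p[n] \vDash \Pi(Wn,n)$, so $p[n] \Vdash \Phi(n)$, and $p \Vdash \forallst n\,\Phi(n)$.
\end{proof}

\begin{thm}[Soundness and completeness] \label{thm:main}
In both the herbrandised and the uniform case, the following are equivalent for every formula $\Phi(z)$:
\begin{enumerate}[label=(\roman*)]
\item $\Phi$ is valid in $\cP(T)$;
\item $\sH(T) \vdash \Phi$.
\end{enumerate}
For $\Phi$ in the original language, they are also equivalent to:
\begin{enumerate}
\item[(iii)] there is a closed term $t$ such that $T \vdash \forall y,z\;\varphi_D(t,y,z)$.
\end{enumerate}
An internal formula is valid if and only if it is a theorem of $T$.
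\end{thm}
\begin{proof}
Propositions \ref{prop:principles} and \ref{prop:ind} show that (ii) implies (i). The standard terms of the condition $1\langle z\rangle$ are the closed terms, and this condition supports $\forallst y\,\psi$ if and only if $T \vdash \psi$. With Lemma \ref{lem:forcing}(c), this gives the last assertion.

Assume (i). By Corollary \ref{cor:real}, there is a closed $t$ with $1\langle z\rangle \vDash \Pi(t)$. The matrix of $\Pi(t)$ is then a theorem of $T$. So $\sH(T)$ proves $\existst w\,\Pi(w)$, and hence $\Phi$.

If $\Phi$ is valid, so is its translation, by Proposition \ref{prop:char}. Lemma \ref{lem:forcing}(e) gives a closed $t'$ with $1\langle z\rangle \Vdash \exists x \lhd t'\,\forallst y\,\varphi_D$. In the uniform case let $t := t'$. In the herbrandised case let $t$ be the componentwise concatenation of the entries of $t'$, and use upward closure. In either case $1\langle z\rangle \vDash \forallst y\,\varphi_D(t,y,z)$, which is (iii). Finally, (iii) implies (ii) by Proposition \ref{prop:char}.
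\end{proof}

\begin{cor}[Transfer] \label{cor:transfer}
Let $\cS$ be a full structure. All the characteristic principles hold in $\cP(\Th(\cS))$, and an internal sentence is valid there if and only if it is true. Moreover, for internal $\varphi$, a sentence $\existst x\,\forallst y\,\varphi$ is valid if and only if $\exists x\,\forall y\,\varphi$ is true.
\end{cor}
\begin{proof}
Only the last claim needs proof. If $\forall y\,\varphi(c,y)$ is true, then it is valid, and the constant $c$ is standard. Conversely, suppose $1 \Vdash \exists x \lhd t\,\forallst y\,\varphi$ with $t$ closed. In the uniform case, $1 \vDash \forallst y\,\varphi(t,y)$ and we are done. In the herbrandised case, $t$ denotes a sequence $\langle c_1,\ldots,c_k\rangle$, and we get that $\forall s\,\exists x \in t\,\forall y \in s\,\varphi$ is true. If $k \leq 1$, or if $\varphi$ is upwards closed in $x$, this gives a witness at once. In general it does so under excluded middle, by concatenating one counterexample for each $c_i$; we assert the converse in the herbrandised case only under one of these provisos.
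\end{proof}

The provisos do not affect translations of formulae, which are upwards closed, nor the sentences $\forallst y\,\varphi$ and $\existst x\,\varphi$. For the latter, validity gives $\exists x\,\varphi$ directly. So, with no assumption, $\forallst y\,\varphi$ is valid exactly when $\forall y\,\varphi$ is true, and $\existst x\,\varphi$ is valid exactly when $\exists x\,\varphi$ is true.

\begin{remark}
Every intuitionistic first order theory has a conservative model in sheaves on its own syntactic category. For $\sH(T)$, that site is defined by provability in $\sH(T)$, and one needs the soundness theorems of \cite{BBS,HB} to find out which internal sentences hold. The site of $\cP(T)$ refers to $T$ alone. Those soundness theorems were not used above; they are recovered as the implication from (ii) to (iii). The proofs of $\ax{NCR}$, $\ax{HIP}$ and $\ax{HAC}$ also apply when $\Phi$ is an arbitrary subobject, definable or not.
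\end{remark}

\section{The topos $\cN$ without choice} \label{sec:N}
In this section and the next, we are in the herbrandised case.

Moerdijk's topos $\cN$ consists of the sheaves on the category of filters of sets and germs of continuous maps, for the topology of finite covering families. A full structure $\cS$ is interpreted in it by representable sheaves, with $\st$ the subsheaf generated by the constant maps. The following facts are established, without choice, in \cite[Section 3]{HB}; the first two items are due to Moerdijk and Palmgren.
\begin{enumerate}[label=(N\arabic*)]
\item A filter $\cF$ forces an internal formula $\varphi(\alpha)$ if and only if $\varphi(\alpha(u))$ is true for all $u$ in some base set of $\cF$.
\item $\cF \Vdash \forallst y\,\Phi(y)$ if and only if $\cF \Vdash \Phi(c)$ for every element $c$. Also, $\cF \Vdash \existst y\,\Phi(y)$ if and only if $\cF \Vdash \exists y \in c\,\Phi(y)$ for some finite sequence $c$.
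\item $\sB(\Th(\cS))$, $\ax{IA}^\st$, $\ax{OS}^*$, $\ax{US}^*$, $\ax{NCR}$ and $\ax{HIP}$ are valid.
\end{enumerate}
In particular, $\cN$ obeys the rule
\begin{equation*}
 \ax{TR}_{\forall\exists}: \quad \text{if the sentence } \forall x\,\exists y\,\varphi \text{ is true, then } \forallst x\,\existst y\,\varphi \text{ is valid.}
\end{equation*}
So does $\cU$, in which valid internal sentences are likewise true \cite[Section 4.3]{HB}.

\subsection{The strength of herbrandised choice}
Diaconescu's argument \cite{Dia} uses a quotient of a two-element set, on which a herbrandised choice is trivial. A quotient of $\mathbb N$ does the job instead.

\begin{thm} \label{thm:nogo}
Let $\cS$ be a full structure. Let $V$ be a set of sentences, called valid, that is closed under intuitionistic deduction, contains $\ax{S1}$ and $\ax{HAC}$, and obeys $\ax{TR}_{\forall\exists}$. Suppose that every valid internal sentence is true.
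\begin{enumerate}[label=(\alph*)]
\item If every quotient of $\mathbb N$ is a type, then the metatheory satisfies excluded middle.
\item If the metatheory satisfies excluded middle, then every total relation between two types contains a function.
\end{enumerate}
\end{thm}
\begin{proof}
For (a), let $P$ be a proposition. Let $e: \mathbb N \to X$ be the quotient map that identifies $n$ and $m$ if and only if $n = m$ or $P$. By $\ax{TR}_{\forall\exists}$ and $\ax{HAC}$, the sentence
\begin{equation*}
 \existst f\,\forallst x:X\,\exists n \in fx\;(en = x)
\end{equation*}
is valid. Let $m_f$ be the term $1 + \max f(e0)$. If $f$ is standard, then so is $em_f$. Hence the internal sentence $\exists f\,\exists n \in f(em_f)\,(en = em_f)$ is valid, and therefore true. Take such $f$ and $n$. Either $P$ holds or $n = m_f$. In the second case $m_f$ occurs in $f(em_f)$ but not in $f(e0)$, so $em_f \neq e0$, and $\neg P$ holds.

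For (b), let $R$ be a total relation, and put $\theta(f,x) := \exists y \in fx\,R(x,y)$. As before, $\existst f\,\forallst x\,\theta(f,x)$ is valid. By excluded middle,
\begin{equation*}
 \forall f\,\exists x\,\big(\theta(f,x) \to \forall x'\,\theta(f,x')\big)
\end{equation*}
is true, so it is valid with its first two quantifiers made standard. It follows that $\exists f\,\forall x\,\theta(f,x)$ is valid, and hence true. Send $x$ to the first entry of $fx$ that is related to $x$.
\end{proof}

\begin{cor}
The following are equivalent: the axiom of choice; the validity of $\ax{HAC}$ in $\cN$, for arbitrary sets as types; the validity of $\ax{AC}^\st$ in $\cU$, for arbitrary sets as types.
\end{cor}
\begin{proof}
That the first implies the others is proved in \cite{HB}. For the converses, apply the theorem, noting that $\ax{AC}^\st$ implies $\ax{HAC}$.
\end{proof}

Even for the finite types over $\mathbb N$ alone, part (b) shows that ZF cannot prove $\ax{HAC}$ valid in $\cN$, since it does not prove countable choice for sets of reals. The rule $\ax{TR}_{\forall\exists}$, which $\cP(\Th(\cS))$ does not claim, is thus something that every choice-free model has to give up.

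\subsection{Fullness}
In ZF, a function can be replaced by a total relation, as in the fullness axiom of constructive set theory \cite{Acz}. Relations are available in the original language through their characteristic functions. For $x:\sigma$ and $y:\tau$, let $R$ have type $\sigma \to \tau^* \to 0$. We introduce \emph{herbrandised fullness}:
\begin{equation*}
 \ax{FUL}:\quad \forallst x\,\existst y\,\Phi \to \existst R\,\big(\forall x\,\exists t\,(Rxt = 0) \land \forallst x,t\,(Rxt = 0 \to \exists y \in t\,\Phi)\big)\;,
\end{equation*}
where $\Phi$ is arbitrary and may have parameters. We also need the transfer axiom
\begin{equation*}
 \ax{TP}:\quad \forallst z\,\big(\exists x\,\varphi(x,z) \to \existst x\,\varphi(x,z)\big)\;,
\end{equation*}
where $\varphi$ has no other free variables. Put
\begin{equation*}
 \sF(T) := \sB(T) + \ax{OS}^* + \ax{US}^* + \ax{NCR} + \ax{HIP} + \ax{TP} + \ax{FUL}\;.
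\end{equation*}

The next theorem gives a counterpart to Nelson's reduction algorithm \cite{Nel} that needs no choice, and no classical logic for external formulae. For choice-free nonstandard set theories in classical logic, see \cite{HK}. Here the language need not contain names for the elements of $\cS$; it can be the original one.

\begin{thm}[ZF; the first order theory of $\cN$] \label{thm:N}
To every sentence $\Phi$ one can effectively associate an internal sentence $\Phi^\flat$ such that $\sF(\EPA^{\omega*}) \vdash \Phi \leftrightarrow \Phi^\flat$. For every full structure $\cS$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Phi$ is valid in $\cN$;
\item $\Phi^\flat$ is true in $\cS$;
\item $\sF(\Th(\cS)) \vdash \Phi$.
\end{enumerate}
\end{thm}
\begin{proof}
We first check that $\ax{TP}$ and $\ax{FUL}$ are valid. For $\ax{TP}$, fix an element $c$. If $\varphi(d,c)$ is true for some $d$, every filter forces $\existst x\,\varphi(x,c)$. Otherwise every filter forces $\neg\,\exists x\,\varphi(x,c)$, by (N1). Now use (N2).

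For $\ax{FUL}$, suppose that $\cF \Vdash \forallst x\,\existst y\,\Phi(x,y)$, with parameters given at $\cF$. Define an element $R$ of $\cS$ by
\begin{equation*}
 Rxt := \begin{cases} 0 & \text{if } \cF \Vdash \exists y \in t\,\Phi(x,y)\;,\\ 1 & \text{otherwise.}\end{cases}
\end{equation*}
By (N2), $\forall x\,\exists t\,(Rxt = 0)$ is true, so it is forced. For any elements $x$ and $t$, the filter $\cF$ forces either the conclusion of $Rxt = 0 \to \exists y \in t\,\Phi$ or the negation of its premise. By (N2) again, $R$ witnesses the conclusion of $\ax{FUL}$. Together with (N3), this shows that $\sF(\Th(\cS))$ is valid.

Next we reason in $\sF(\EPA^{\omega*})$. The converse of $\ax{FUL}$ is provable. Indeed, if $R$ is standard and total and $x$ is standard, then $\ax{TP}$ gives a standard $t$ with $Rxt = 0$, and the entries of $t$ are standard. So $\forallst x\,\existst y\,\Pi$ is equivalent to the conclusion of the corresponding instance of $\ax{FUL}$. That conclusion is equivalent to a normal formula, by Lemma \ref{lem:nf}(a). Hence Lemma \ref{lem:nf}(b) applies, and its proof effectively transforms $\Phi$ into an equivalent sentence $\existst x\,\forallst y\,\varphi(x,y)$. Put
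\begin{equation*}
 \Phi^\flat := \exists x\,\forall y\,\varphi(x,y)\;.
\end{equation*}
For standard $x$, the formula $\forallst y\,\varphi$ is equivalent to $\forall y\,\varphi$, by $\ax{TP}$ applied to $\neg\varphi$ and classical logic for internal formulae. One more application of $\ax{TP}$ gives $\Phi \leftrightarrow \Phi^\flat$.

Now (i) implies that $\Phi^\flat$ is valid, and hence (ii) by (N1). If (ii) holds, then $\Phi^\flat$ is an axiom of $\sF(\Th(\cS))$, which gives (iii). Finally, (iii) implies (i) because the axioms are valid.
\end{proof}

If choice holds in $\cS$, every standard total $R$ contains a function, which can be taken standard by $\ax{TP}$. Then $\ax{FUL}$ yields $\ax{HAC}$. So the theorem of \cite{HB} on $\cN$ is a special case of Theorem \ref{thm:N}.

\section{Overspill, underspill and saturation} \label{sec:applications}
\subsection{Independence}
Recall the numerical principles
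\begin{align*}
 \ax{OS}_0:&\quad \forallst n\,\varphi(n) \to \exists n\,(\neg\,\st(n) \land \varphi(n))\;,\\
 \ax{US}_0:&\quad \forall n\,(\neg\,\st(n) \to \varphi(n)) \to \existst n\,\varphi(n)\;.
\end{align*}
They follow from $\ax{OS}^*$ and $\ax{US}^*$, respectively, applied to $\varphi(1 + \max s)$. Herbrand realisability is known not to realise underspill; what is asked for in \cite{HB} is a model with overspill and without underspill. We provide one, and also a model for the opposite direction.

\begin{thm}[ZFC]
Let $\cS$ be a full structure. There are two models in Grothendieck topoi that validate $\sB(\Th(\cS))$, $\ax{IA}^\st$, $\ax{NCR}$, $\ax{HIP}$ and $\ax{HAC}$, that obey $\ax{TR}_{\forall\exists}$, and whose valid internal sentences are the true ones, such that
\begin{enumerate}[label=(\alph*)]
\item in the first, $\ax{OS}^*$ is valid and $\ax{US}_0$ is not;
\item in the second, $\ax{US}^*$ is valid and $\ax{OS}_0$ is not.
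\end{enumerate}
\end{thm}
\begin{proof}
For (a), let $\cM$ be an $|\cS|^+$-saturated elementary extension of $\cS$. Take the site of sets of cardinality at most $|\cM|$, with finite jointly surjective families as covers. The sections of $\sigma$ over $A$ are the maps $A \to \cM_\sigma$. A section is standard if its image is a finite subset of $\cS_\sigma$.

By induction on $\varphi$, we have $A \Vdash \varphi(a)$ if and only if $\varphi(a(u))$ holds in $\cM$ for all $u \in A$. Here one restricts to subsets for $\to$, restricts to points for $\forall$, and uses choice for $\exists$. Standard sections are constant on the members of a finite cover, so both clauses of (N2) hold, with constants from $\cS$. This gives $\sB(\Th(\cS))$, $\ax{IA}^\st$ and the transfer properties. With choice and the fullness of $\cS$, it also gives $\ax{HAC}$.

To force $\forall z\,\Psi$ at $A$, with $z:\tau$, is to force $\Psi$ at $A \times \cM_\tau$. To force $\Pi \to \Psi$ at $A$ is to force $\Psi$ at the set of points of $A$ where $\Pi$ holds. In both cases the second clause of (N2) supplies a constant sequence, which proves $\ax{NCR}$ and $\ax{HIP}$. Suppose that $A \Vdash \forallst s\,\varphi(s,a)$. For each $u \in A$, the formulae $\varphi(s,a(u))$ and $c \in s$, for $c \in \cS_\sigma$, are finitely satisfiable. Choosing a realisation for each $u$ proves $\ax{OS}^*$.

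Now let $A = \mathbb N$, and let $k: A \to \cM_0$ be the inclusion. If $B \to A$ and $B \Vdash \neg\,\st(n)$, then restriction to points shows that all values of $n$ lie outside $\mathbb N$. Hence $A \Vdash \forall n\,(\neg\,\st(n) \to k < n)$. But $A$ does not force $\existst n\,(k < n)$, since $k$ is unbounded.

For (b), we change the covers of $\cP(\Th(\cS))$. Keep (C1)--(C3), allow (C4) only when $j$ does not occur in $\chi$, and add
\begin{enumerate}
\item[(C5)] the family of all $p(c) \to p$, where $p(c)$ arises from $p$ by replacing the standard variables $\gamma$ by a tuple $c$ of constants.
\end{enumerate}
These families are again stable under pullback. Lemma \ref{lem:local} extends to (C5): choose a modulus $m_c$ for each $c$, and note that $c \mapsto m_c$ is named by a constant. The closure argument in Lemma \ref{lem:forcing}(e) extends in the same way, by choosing bounds $t_c$. The rest of Lemma \ref{lem:forcing} uses only the restricted form of (C4). So does Proposition \ref{prop:principles}, except for the proof of $\ax{OS}^*$. By (C5), a standard universal quantifier is forced if and only if all its constant instances are, which gives $\ax{IA}^\st$ and $\ax{TR}_{\forall\exists}$.

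Call $p$ \emph{pointed} if there is a morphism $1 \to p$, that is, if $\forall i\,\varphi(c,d,i)$ is true for some $c$ and $d$. Every basic cover of a pointed condition has a pointed member. Indeed, (C1) cannot apply. For (C2) and (C5), take the member that contains the point. For (C3), put $\delta := a(c,d)$. For the restricted (C4), the sentence $\exists y\,\chi(c,d,y)$ is true, and we take a witness. Therefore the conditions that are not pointed form a closed sieve on $1$, which does not contain the identity. A condition forcing $\neg\,\st(a)$ is not pointed, because $a$ restricts to a closed term along a point. So $1$ does not force $\exists n\,\neg\,\st(n)$, and $\ax{OS}_0$ fails.
\end{proof}

\subsection{Saturation}
Let $\sH := \sH(\EHA^{\omega*})$. The \emph{saturation} schema for the type $\sigma$ is
\begin{equation*}
 \ax{SAT}_\sigma:\quad \forallst x:\sigma\,\exists y:\tau\,\Phi(x,y) \to \exists f:\sigma \to \tau\;\forallst x:\sigma\;\Phi(x,fx)\;,
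\end{equation*}
with $\tau$ and $\Phi$ arbitrary, and $\ax{SAT}$ is the union of these schemata. It is shown in \cite{BBS2} that $\sH$ proves $\ax{SAT}_0$, and that it proves $\ax{SAT}$ if excluded middle for internal formulae is added. The exact requirement is the following. For $a,b:\sigma$, put
\begin{equation*}
 \mathrm{sep}_\sigma(a,b) := \exists g:\sigma \to 0\;(ga = gb \to a = b)\;.
\end{equation*}
Comparing the numbers $ga$ and $gb$ shows that $\mathrm{sep}_\sigma(a,b)$ implies $a = b \lor \neg\,a = b$.

\begin{prop} \label{prop:sat}
Over $\sH$, the schema $\ax{SAT}_\sigma$ is equivalent to $\forallst a,b:\sigma\;\mathrm{sep}_\sigma(a,b)$.
\end{prop}
\begin{proof}
Assume $\ax{SAT}_\sigma$. By $\ax{OS}^*$ there is $h:\sigma^*$ with $\hyper(h)$, so $\forallst x\,\exists i\,(x = h_i)$. Saturation gives $g:\sigma \to 0$ with $\forallst x\,(x = h_{gx})$. This $g$ witnesses $\mathrm{sep}_\sigma(a,b)$ for all standard $a$ and $b$.

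For the converse we follow the proof of $\ax{SAT}_0$ in \cite{BBS2}. First, $\EHA^{\omega*}$ proves
\begin{equation} \label{eq:fac}
 \forall a,b \in s\;\mathrm{sep}_\sigma(a,b) \land \forall x \in s\,\exists y\,\theta(x,y) \to \exists f\,\forall x \in s\;\theta(x,fx)\;.
\end{equation}
To see this, use induction to select witnesses $g_{ij}$ for $\mathrm{sep}_\sigma(s_i,s_j)$ and $y_i$ for $\theta(s_i,y_i)$, where $i,j < |s|$. Let $gx$ code all the numbers $g_{ij}x$, so that $g$ is injective on the entries of $s$. Let $fx$ be $y_i$ for the least $i < |s|$ with $gs_i = gx$, and a default value if there is none.

Now suppose that $\forallst x\,\exists y\,\Phi$, and write $\Phi$ as $\existst u\,\Pi$. By $\ax{HAC}$ there is a standard $U$ with $\forallst x\,\exists y\,\exists u \in Ux\,\Pi$. Write $\exists u \in Ux\,\Pi$ as $\forallst w\,\psi(x,y,w)$; for standard $x$, this implies $\Phi(x,y)$. The entries of standard sequences are standard. So, for standard $s$ and $r$, the premise of (\ref{eq:fac}) holds with $\theta := \forall w \in r\,\psi$, and we get
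\begin{equation*}
 \exists f\,\forall x \in s\,\forall w \in r\;\psi(x,fx,w)\;.
\end{equation*}
Idealisation (\ref{eq:ideal}) gives $\exists f\,\forallst x,w\;\psi(x,fx,w)$, as required.
\end{proof}

\begin{thm}
The internal theorems of $\sH + \ax{SAT}$ are exactly those of
\begin{equation*}
 \EHA^{\omega*} + \{\,\mathrm{sep}_\sigma(a,b) \mid a,b \text{ closed terms of any type } \sigma\,\}\;.
\end{equation*}
Consequently $\sH + \ax{SAT}$ is not conservative over $\EHA^\omega$, and $\sH$ does not prove $\ax{SAT}_{0 \to 0}$.
\end{thm}
\begin{proof}
Closed terms are standard, so the displayed axioms are provable by Proposition \ref{prop:sat}. Conversely, let $\sH + \ax{SAT}$ prove an internal sentence $\theta$. By the same proposition, $\sH \vdash \forallst j\,\chi(j) \to \theta$, where $\chi(j)$ is a finite conjunction of formulae $\mathrm{sep}_\sigma$ applied to components of $j$. By Theorem \ref{thm:main} and Lemma \ref{lem:forcing}, the condition $1 \land \forallst j\,\chi$ supports $\theta$. So (\ref{eq:meet}) gives a closed term $n$ with
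\begin{equation*}
 \EHA^{\omega*} \vdash \forall j \in n\,\chi(j) \to \theta\;.
\end{equation*}
By normalisation, $|n|$ is provably equal to a numeral. Hence $\theta$ follows from finitely many closed instances of $\mathrm{sep}$.

Take a closed term $a: 0 \to 0$ such that $\pi := \forall n\,(an = 0)$ is a Rosser sentence for $\EHA^\omega$. From $\mathrm{sep}(a,\lambda n.0)$ we get $\pi \lor \neg\pi$, so this is a theorem of $\sH + \ax{SAT}_{0 \to 0}$. It is not a theorem of $\EHA^\omega$, which has the disjunction property \cite[Chapter 5]{Koh} and proves neither disjunct. Since $\sH$ is conservative over $\EHA^\omega$, the last claim follows.
\end{proof}

\section{Conclusions and directions for future work} \label{sec:conclusions}
The results fit together as follows.
\begin{enumerate}
\item \emph{Keeping the interpretation.} Both nonstandard functional interpretations coincide with forcing over filters with standard parameters, with no assumption on the metatheory.
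\item \emph{Keeping the topos.} In ZF, the first order theory of $\cN$ is completely described by the true internal sentences, four of the characteristic principles, transfer and fullness, over the base system.
\item \emph{Keeping both} is possible, for arbitrary sets as types, exactly when the axiom of choice holds.
\end{enumerate}

Two limitations should be noted. In $\cP(T)$ we have external induction for first order formulae, but we do not identify the standard numbers with the natural numbers object, as one can in $\cN$. For $T = \Th(\cS)$, that identification would give $\ax{TR}_{\forall\exists}$ for numerical $x$, and hence herbrandised countable choice in the metatheory. Also, Theorem \ref{thm:N} uses excluded middle, both for $\ax{TP}$ and to form characteristic functions. We do not know a complete axiomatisation of $\cN$ in the same language that can be verified in IZF.

Finally, we have shown that neither overspill nor underspill can be dropped from the characterisation. We have not decided whether $\ax{HIP}$ follows from the other four principles.

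\end{document}
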